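\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[small,bf]{caption}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cM}{\mathcal M}
\newcommand{\rew}{\bigstar}
\newcommand{\Ind}{\mathbf 1}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\kSRV}{kSRV}
\DeclareMathOperator{\MTS}{MTS}
\DeclareMathOperator{\MSS}{MSS}
\DeclareMathOperator{\rand}{rand}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\income}{income}

\begin{document}
\setlength{\parskip}{1ex}

\title{A Short Proof That the Randomized $k$-Server Conjecture Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
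We give a short and elementary proof of the theorem of Bubeck, Coester and Rabani
that the randomized competitive ratio is
\begin{enumerate}
\item $\Omega(\log^2 k)$ for the $k$-server problem in some $(k+1)$-point metric space, and
\item $\Omega(\log^2 n)$ for metrical task systems in some $n$-point metric space.
\end{enumerate}
We keep their recursive graphs and change the request sequence and its analysis. The
algorithm is offered rewards, and one inductive inequality says that it cannot earn more
than it spends. At each level of the recursion, two independent instances race each
other, and then a random two thirds of the rewards are deleted. This replaces the chunk
decomposition, the martingale central limit theorem and the regrouping step of the
original proof. The only probabilistic estimate left is the fourth moment of a sum of
random signs.
\end{abstract}

\begin{flushright}
\begin{tabular}{l}
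{\em \dots the race is not to the swift, \dots}\\
{\em but time and chance happeneth to them all.}\\
\ \ \ \ -- Ecclesiastes 9:11
\end{tabular}
\end{flushright}

\section{Introduction}

The $k$-server problem~\cite{MMS88} and metrical task systems~\cite{BLS87} are two of the
founding models of competitive analysis. (Section~\ref{sec:prelim} has the definitions.)
In uniform metrics their randomized competitive ratios are $\Theta(\log k)$ and
$\Theta(\log n)$, respectively~\cite{FKLMSY91,BLS87}, and for three decades the same was
expected in every metric space. Bubeck, Coester and Rabani~\cite{BCR23} overturned this
expectation by proving lower bounds of $\Omega(\log^2 k)$ and $\Omega(\log^2 n)$. Their
bound for metrical task systems matches the upper bound of~\cite{BCLL19,CL19}, and a
matching upper bound for $k$ servers in arbitrary metrics was recently announced
in~\cite{Ope26}.

In this paper, we give a simpler proof of these two lower bounds. It is self-contained,
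it covers every $n$ and $k$, and it yields an explicit constant. We do not treat the
other results of~\cite{BCR23}, namely the universal lower bounds and the bound for
layered graph traversal.

\paragraph{Previous proofs.}
There are two arguments in~\cite{BCR23}. The first (Section~3 there) is fairly simple, and
its construction has since been applied to convex body chasing~\cite{Chr26}. However, it
loses a factor of $(\log\log n)^2$. The second (Section~4 there) is, to our knowledge, the
only previous proof of the tight bound. It cuts the request sequence into chunks whose
sizes depend on the history, and carries seven properties of this decomposition through
an induction. At each level, the chunks of two instances are interleaved with biased coins
so as to form a martingale. The stopped martingale is estimated by Ibragimov's quantitative
central limit theorem. Finally, the pieces are regrouped into larger chunks according to
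their conditional expected remaining size.

We take from~\cite{BCR23} the graphs, the three-stage plan in which the slower of two
branches survives, and the aim of raising the ratio from $C$ to $C+\Omega(\sqrt C)$ at each
level. Our entry fee is a variant of their escape price. Recursive lower bounds that
combine the instances of far-apart subspaces go back to~\cite{KRR91,BKRS92,BBM01}. The new
ingredients are the induction hypothesis and the use of random deletion, which together
make it unnecessary to bound the cost of any individual piece of the sequence.

\paragraph{Overview of the proof.}
The level-$w$ graph has two terminals at distance $D=3^w$, and the offline algorithm
serves all requests for cost $D$. We scatter rewards of value $D$ among the requests. We
also let the online algorithm leave the game for free, and come back anywhere for a fee of
$2D$. The induction hypothesis is that no strategy makes an expected profit. An algorithm
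that never leaves collects every reward, so the expected number of rewards is a lower bound
on the ratio of its expected cost to $D$.

The next graph consists of two branches, each a chain of three copies of the current graph.
In the two middle copies we run independent instances. Whichever reaches a reward first
waits for the other, and the two rewards are paid out as one. When one instance ends, its
branch is abandoned. If the instances have $N$ and $N'$ rewards, then this race has
$\max\{N,N'\}$. There is still no profit to be made, because changing branches costs as
much as the entry fee.

We then keep each reward with probability $1/3$ and triple its value, which leaves room to
triple the fee as well. This restores the induction hypothesis at the new scale. It also
makes the number of rewards fluctuate by the square root of its mean $\nu$, so that the
next race raises the mean by $\Omega(\sqrt\nu)$. After $w$ levels the mean is
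$\Omega(w^2)$, and the graph has at most $6^w$ vertices.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the problems and the game with rewards.
Section~\ref{sec:main} states and proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

A randomized online algorithm is \emph{$C$-competitive} if there is a constant $\kappa$ such
that, on every fixed request sequence, its expected cost is at most $C$ times the optimal
offline cost plus $\kappa$. We write $C_{\rand}$ for the infimum of the achievable $C$, with
the problem as a superscript. Let $\cM=(M,d)$ be a metric space with $n$ points.

\paragraph{The problems.}
In \emph{small set chasing} ($\MSS$) with parameter $m$, a request is a nonempty set of at
most $m$ points. A single server must move into the set, and pays the distance it travels.
In a \emph{metrical task system} ($\MTS$), a request is a function $M\to[0,\infty]$. The
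server moves to any point, and pays the distance plus the value of the function there. In
the \emph{$k$-server problem} ($\kSRV$), there are $k$ servers, initially at distinct
points. A request is a point to which one of them must move, and the cost is the total
distance traveled.

It is enough to study $\MSS$, by the following reduction.

\begin{proposition}[folklore]\label{prop:reduction}
Let $k=n-1$ and $1\le m\le k$. Then both $C_{\rand}^{\MTS}(\cM)$ and
$C_{\rand}^{\kSRV}(\cM)$ are at least $C_{\rand}^{\MSS}(\cM,m)$.
\end{proposition}

\begin{proof}
For $\MTS$, represent a set $S$ by the function that is $0$ on $S$ and $\infty$ elsewhere.

For $\kSRV$, scale the metric so that nonzero distances lie in $[1,\Delta]$. By postponing
moves, we may assume that the algorithm moves a server only when the requested point is
uncovered. There is then always exactly one uncovered point, the \emph{hole}, and the cost
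is the distance traveled by the hole. Replace each request $S$ by a block of
$\lceil3\Delta\rceil$ sweeps through the points of $M\setminus S$. The offline cost does not
increase, since the hole can follow an optimal $\MSS$ solution. Online, serve $S$ at the
final position of the hole in this block if that lies in $S$, and otherwise at any point of
$S$. In the latter case the hole never visited $S$ during the block, as it would have stayed
there. So it moved in every sweep, and the block cost at least $3\Delta$. This pays for the
net displacement of the hole and for a round trip from the hole to $S$. Hence the $\MSS$
algorithm pays no more than the $k$-server algorithm.
\end{proof}

\paragraph{Rewards and entry fees.}
Let $G$ be a connected graph with shortest path metric $d$ and a starting vertex $s$. A
\emph{script} is a finite word, each letter of which is either a request (a nonempty set of
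vertices) or the reward symbol $\rew$. The \emph{current request} is the latest request read
so far, or $\{s\}$ if there is none. Our random scripts take only finitely many values.

We add a position $\bot$, meaning ``out of the game.'' Put $d(x,\bot)=0$ for every position
$x$, and $d(\bot,y)=\infty$ for every vertex $y$. For a \emph{fee} $f>0$, let
\[
d_f(x,y)=\min\{d(x,y),f\}.
\]
Thus leaving is free and entering costs $f$. The extended $d$ satisfies the triangle
inequality, and therefore so does $d_f$. In particular, \emph{skipping positions in a
sequence never increases its total $d_f$-cost}.

A \emph{player} starts at $s$ and sees the script one letter at a time. After seeing a
letter, it moves from its position $x$ to a position $y$ that is either in the current
request or equal to $\bot$, and pays $d_f(x,y)$. If the letter is $\rew$ and $y\ne\bot$, it
collects an income of $r$. The player may use private randomness that is independent of the
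script. Its \emph{profit} is its total income minus its total cost.

\begin{definition}
A random script is \emph{$(f,r)$-fair} if, with fee $f$ and reward value $r$, every player
has expected profit at most $0$.
\end{definition}

\section{\texorpdfstring{\boldmath The $\Omega(\log^2 n)$ Lower Bound for $\MSS$}{The Lower Bound for MSS}}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is an $n$-point metric space $\cM$ with
\[
C_{\rand}^{\MSS}(\cM,n-1)\ \ge\ \frac{\lfloor\log_6 n\rfloor^2}{3700}.
\]
Requests of size at most $n^{\log_62}$ suffice. By Proposition~\ref{prop:reduction}, the
same bound holds in $\cM$ for $\MTS$, and for $\kSRV$ with $k=n-1$.
\end{theorem}

The graph $G_0$ is a single edge between a \emph{source} $s$ and a \emph{target} $t$. The
graph $G_{w+1}$ consists of two chains $L_1,L_2,L_3$ and $R_1,R_2,R_3$ of copies of $G_w$
(see Figure~\ref{fig:graph}). Within a chain, the target of each copy is the source of the
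next. The two chains share their first vertex, which is the new $s$, and their last vertex,
which is the new $t$. All edges have length $1$. For $w\ge1$, the graph $G_w$ has at most
$6^w$ vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (s) at (0,0);    \coordinate (t) at (7,0);
\coordinate (a) at (2.2,0.9);  \coordinate (b) at (4.8,0.9);
\coordinate (c) at (2.2,-0.9); \coordinate (e) at (4.8,-0.9);
\draw[thick] (s) -- node[above] {$L_1$} (a) -- node[above] {$L_2$} (b) -- node[above] {$L_3$} (t);
\draw[thick] (s) -- node[below] {$R_1$} (c) -- node[below] {$R_2$} (e) -- node[below] {$R_3$} (t);
\foreach \p in {s,t,a,b,c,e} \fill (\p) circle (2.2pt);
\node[left] at (s) {$s$}; \node[right] at (t) {$t$};
\end{tikzpicture}
\caption{The graph $G_{w+1}$. Each segment stands for a copy of $G_w$.}\label{fig:graph}
\end{figure}

We need two geometric facts.
\begin{itemize}
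\item[(G1)] In $G_w$ we have $d(s,t)=3^w$. In $G_{w+1}$, the distance between $L_2$ and $R_2$
is at least $2\cdot3^w$. Indeed, in $G_{w+1}$ a path from $s$ to $t$ must cross three copies
from terminal to terminal, and a path from $L_2$ to $R_2$ must cross two.
\item[(G2)] Let $\phi_j\colon G_{w+1}\to G_w$ map $L_j$ and $R_j$ onto $G_w$ in the natural
way, all earlier copies to $s$, and all later copies to $t$. It maps each edge to an edge or
a vertex, so it does not increase distances. We put $\phi_j(\bot)=\bot$.
\end{itemize}

\begin{lemma}\label{lem:main}
For every $w\ge0$ there is a random script $\sigma_w$ in $G_w$ with the following
properties, where $D=3^w$.
\begin{enumerate}
\item\label{it:size} Every request has at most $2^w$ vertices, and the last request is $\{t\}$.
\item\label{it:opt} The requests can always be served offline, starting at $s$, for cost at most $D$.
\item\label{it:fair} $\sigma_w$ is $(2D,D)$-fair.
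\item\label{it:count} The expected number $\nu_w$ of letters $\rew$ in $\sigma_w$ is at least
$\max\{1,(w/43)^2\}$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge6$. Let $w=\lfloor\log_6n\rfloor$, and attach leaves to $G_w$ until it has
$n$ vertices. We may also assume that the server starts at $s$, since an initial request
$\{s\}$ affects only the additive constant. Present the requests of $h$ independent samples
of $\sigma_w$, each followed by the request $\{s\}$. The offline cost is at most $2hD$.

On each sample, an online algorithm acts as a player that never leaves and does not move
when it sees $\rew$. This player collects every reward, and pays at most what the algorithm
pays. By fairness, the expected online cost is at least $hD\nu_w$ in total. So a
$C$-competitive algorithm satisfies $hD\nu_w\le 2ChD+\kappa$ for all $h$, and hence
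$C\ge\nu_w/2\ge w^2/3700$.
\end{proof}

We prove Lemma~\ref{lem:main} by induction. The script $\sigma_0$ is the two-letter word
$\{t\}\,\rew$. A player can collect the reward only at $t$, and getting there costs at least
$d_2(s,t)=1$, so all four properties hold. Suppose now that $\sigma_w$ is given, and keep
the notation $D=3^w$. Section~\ref{sec:construction} constructs $\sigma_{w+1}$,
Section~\ref{sec:fair} shows that it is fair, and Section~\ref{sec:count} counts its rewards.

\subsection{Constructing the script}\label{sec:construction}

Let $A,B_L,B_R,C$ be independent samples of $\sigma_w$. We first build a script
$\tilde\sigma$ in $G_{w+1}$ in three stages.

\paragraph{Stage 1:}
Issue $A$, replacing each request by the union of its copies in $L_1$ and $R_1$.

\paragraph{Stage 2:}
Place $B_L$ in $L_2$ and $B_R$ in $R_2$. As we read these two scripts, let $P_L$ and $P_R$
denote their current requests. Initially these are the sources of $L_2$ and $R_2$, so
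$P_L\cup P_R$ is the last request of stage~1. While both scripts have unread letters, perform
the first step that applies:
\begin{itemize}
\item If the next letter of $B_L$ is a request, read it and issue the new $P_L\cup P_R$.
\item If the next letter of $B_R$ is a request, read it and issue the new $P_L\cup P_R$.
\item If both next letters are $\rew$, read both and issue a single $\rew$.
\end{itemize}
Once one script runs out, call the other side the \emph{survivor} (say $L$, if they run out
together). Issue the survivor's current request alone, and then read and issue its remaining
letters.

\paragraph{Stage 3:}
Issue $C$, replacing each request by the union of its copies in $L_3$ and $R_3$.

\paragraph{Thinning:}
To obtain $\sigma_{w+1}$, delete each $\rew$ of $\tilde\sigma$ independently with probability
$2/3$.

Property~\ref{it:size} is immediate. For property~\ref{it:opt}, note that every request of
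stage~2 contains the survivor's current request. So the offline algorithm can stay on the
survivor's side throughout, and pay at most $D$ in each of its three copies.

\subsection{Fairness}\label{sec:fair}

Property~\ref{it:fair} follows from two claims, one for the three stages and one for the
thinning.

\begin{claim}\label{cl:race}
The script $\tilde\sigma$ is $(2D,D)$-fair.
\end{claim}

\begin{proof}
Let $X$ be a player for $\tilde\sigma$. We give each of $A,B_L,B_R,C$ a \emph{shadow} of $X$
in $G_w$, which is active during the stage that uses this script. When $X$ is at $x$:
\begin{itemize}
\item the shadow for $A$ is at $\phi_1(x)$, and the shadow for $C$ is at $\phi_3(x)$;
\item the shadow for $B_L$ is at $\phi_2(x)$ if $x\in L_2$, and at $\bot$ otherwise;
\item the shadow for $B_R$ is at $\phi_2(x)$ if $x\in R_2$, and at $\bot$ otherwise.
\end{itemize}
When its stage begins, each shadow is at $s$ or at $\bot$.

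In each step, the active shadows together pay at most what $X$ pays. This follows from (G2),
unless $X$ moves between $L_2$ and $R_2$ in stage~2. In that case one shadow leaves for free
and the other enters for $2D$, while $X$ pays $2D$ by (G1). Moreover, whenever $X$ collects a
reward, some shadow is not at $\bot$ and a $\rew$ has just been read from its script. So that
shadow collects a reward too.

Now let each shadow start at $s$, and keep only the positions that it takes when a letter of
its own script is read. Each of these lies in the current request of that script or is
$\bot$. No income is lost, and no cost is added, because we only skip positions and
$d_{2D}(s,\bot)=0$. The shadow is also online. Indeed, the construction never looks beyond the
next unread letter of a script. So when the $i$th letter of a script is read, the part of
$\tilde\sigma$ issued up to and including that step is determined by the first $i$ letters of
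that script and by the other three scripts. The other three scripts and the random bits of
$X$ are independent of the shadow's script, and serve as its private randomness.

Thus the shadows are four players for $\sigma_w$ whose profits add up to at least the profit
of $X$. By the induction hypothesis, each has expected profit at most $0$.
\end{proof}

\begin{claim}\label{cl:thin}
The script $\sigma_{w+1}$ is $(6D,3D)$-fair.
\end{claim}

\begin{proof}
Let $X$ be a player for $\sigma_{w+1}$, with fee $6D$ and reward value $3D$. Let $I$ be the
set of indices of the letters $\rew$ in $\tilde\sigma$. Let $\xi_1,\xi_2,\dots\in\{0,1\}$ be
the independent coins of mean $1/3$ used in the thinning, so that letter $i\in I$ is kept if
and only if $\xi_i=1$. Let $x_i$ be the position of $X$ after it has seen what remains of the
first $i$ letters of $\tilde\sigma$. Let $e$ count the entries of $X$, that is, the indices
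$i$ with $x_{i-1}=\bot\ne x_i$.

Define a player $Y$ for $\tilde\sigma$, with fee $2D$ and reward value $D$. It tosses the
coins itself and simulates $X$. Its position after letter $i$ is $x_i$ if $i\notin I$, and
$x_{i-1}$ if $i\in I$. This is legal, because $\rew$ does not change the current request. The
positions of $Y$ arise from those of $X$ by skipping and repeating, and each entry is cheaper
by $4D$ under $d_{2D}$ than under $d_{6D}$. Hence
\[
\cost(Y)\ \le\ \sum_i d_{2D}(x_{i-1},x_i)\ \le\ \cost(X)-4De .
\]
If $X$ collects a reward at letter $i$, then $\xi_i=1$, and $X$ either was in the game already
or has just entered. Hence
\[
\income(X)\ \le\ 3De+3D\sum_{i\in I}\xi_i\,\Ind[x_{i-1}\ne\bot].
\]
The coin $\xi_i$ is independent of the pair $(\tilde\sigma,x_{i-1})$, so the last term has the
same expectation as $D\sum_{i\in I}\Ind[x_{i-1}\ne\bot]=\income(Y)$. Therefore the expected
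profit of $X$ is at most that of $Y$, which is at most $0$ by Claim~\ref{cl:race}.
\end{proof}

\subsection{Counting rewards}\label{sec:count}

Let $N$ and $N'$ be the numbers of rewards in $B_L$ and $B_R$. They are independent, with mean
$\nu_w$. In stage~2, each reward of the survivor is issued once, and each reward of the other
side is read together with one of these. So stage~2 has $\max\{N,N'\}$ rewards. By Jensen's
inequality, $\E\max\{N,N'\}\ge\E\max\{N,\nu_w\}=\nu_w+\frac12\E|N-\nu_w|$. Thus
\begin{equation}\label{eq:rec}
\nu_{w+1}\ =\ \frac{\nu_w+\E\max\{N,N'\}+\nu_w}{3}\ \ge\ \nu_w+\frac16\E|N-\nu_w| .
\end{equation}
In particular $\nu_1\ge\nu_0=1$, which is property~\ref{it:count} for $\sigma_1$.

For $w\ge1$, the script $\sigma_w$ was itself produced by thinning. Keeping a reward with
probability $1/3$ is the same as keeping it with probability $2/3$ and then, independently,
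with probability $1/2$. So $N$ is distributed as the number of heads in a random number of
fair coin tosses. The following standard estimate applies however many tosses there are.

\begin{lemma}\label{lem:coins}
Let $H$ be the number of heads in $j\ge0$ fair coin tosses, and let $\nu\ge1$ be real. Then
$\E|H-\nu|\ge\sqrt{\nu/12}$.
\end{lemma}

\begin{proof}
If $j<\nu$, then $\E|H-\nu|\ge\nu-j/2\ge\nu/2\ge\sqrt{\nu/12}$. Otherwise, write
$H=(j+Z)/2$, where $Z$ is a sum of $j$ independent random signs. As $\E Z^2=j$ and
$\E Z^4\le3j^2$, H\"older's inequality gives
$\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\sqrt{j/3}$. Since $Z$ is symmetric,
$\E|Z+a|\ge\E|Z|$ for every real $a$. Therefore
$\E|H-\nu|\ge\frac12\sqrt{j/3}\ge\sqrt{\nu/12}$.
\end{proof}

Conditioning on the number of tosses, we get $\E|N-\nu_w|\ge\sqrt{\nu_w/12}$. Now
\eqref{eq:rec}, together with $6\sqrt{12}<21$ and $\nu_w\ge1$, gives
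\[
\nu_{w+1}\ \ge\ \nu_w+\frac{\sqrt{\nu_w}}{21}\ \ge\ \left(\sqrt{\nu_w}+\frac1{43}\right)^2
\ \ge\ \max\left\{1,\left(\frac{w+1}{43}\right)^2\right\}.
\]
This is property~\ref{it:count}, and Lemma~\ref{lem:main} is proved.\qed

\begin{thebibliography}{10}

\bibitem{BBM01}
Y.~Bartal, B.~Bollob\'as, and M.~Mendel.
\newblock A {R}amsey-type theorem for metric spaces and its applications for metrical task
systems and related problems.
\newblock In {\em Proc. 42nd FOCS}, pages 396--405, 2001.

\bibitem{BKRS92}
A.~Blum, H.~J. Karloff, Y.~Rabani, and M.~E. Saks.
\newblock A decomposition theorem and bounds for randomized server problems.
\newblock In {\em Proc. 33rd FOCS}, pages 197--207, 1992.

\bibitem{BLS87}
A.~Borodin, N.~Linial, and M.~E. Saks.
\newblock An optimal online algorithm for metrical task systems.
\newblock In {\em Proc. 19th STOC}, pages 373--382, 1987.

\bibitem{BCR23}
S.~Bubeck, C.~Coester, and Y.~Rabani.
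\newblock The randomized $k$-server conjecture is false!
\newblock In {\em Proc. 55th STOC}, pages 581--594, 2023.
\newblock Section numbers refer to arXiv:2211.05753.

\bibitem{BCLL19}
S.~Bubeck, M.~B. Cohen, J.~R. Lee, and Y.~T. Lee.
\newblock Metrical task systems on trees via mirror descent and unfair gluing.
\newblock In {\em Proc. 30th SODA}, pages 89--97, 2019.

\bibitem{Chr26}
N.~Christianson.
\newblock A linear lower bound for convex body chasing in every norm.
\newblock arXiv:2610.32670, 2026.

\bibitem{CL19}
C.~Coester and J.~R. Lee.
\newblock Pure entropic regularization for metrical task systems.
\newblock In {\em Proc. 32nd COLT}, pages 835--848, 2019.

\bibitem{FKLMSY91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
\newblock Competitive paging algorithms.
\newblock {\em J. Algorithms}, 12(4):685--699, 1991.

\bibitem{KRR91}
H.~J. Karloff, Y.~Rabani, and Y.~Ravid.
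\newblock Lower bounds for randomized $k$-server and motion planning algorithms.
\newblock In {\em Proc. 23rd STOC}, pages 278--288, 1991.

\bibitem{MMS88}
M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
\newblock Competitive algorithms for on-line problems.
\newblock In {\em Proc. 20th STOC}, pages 322--333, 1988.

\bibitem{Ope26}
OpenAI.
\newblock Squared-logarithmic randomized $k$-server on arbitrary metrics.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
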